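\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title[Almost Global Stability of MPPI]{From Mode Averaging to Almost Global Stability:\\ Closed-Loop Guarantees for Model Predictive Path Integral Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Model predictive path integral control (MPPI) replaces the minimization in model predictive control (MPC) by a Gibbs-weighted average of sampled plans. When two different plans are optimal, their average can be poor at every temperature. Existing stability theorems avoid this situation by assuming, for instance, that the optimal plan is unique at every state.

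In this paper we remove the uniqueness assumption. We consider nonlinear plants with additive input, whose drift does not concentrate volume, and nonconvex, Lipschitz, semiconcave costs. We show that the loss caused by averaging is bounded by the logarithmic volume expansion of the closed loop, and that this expansion cannot be sustained. Consequently, infinite-sample MPPI inherits the performance bound of exact MPC for almost every initial state, up to $O(1/\log(1/\lambda))$ per step at temperature $\lambda$. For a nondegenerate target and small $\lambda$, it has an exponentially stable equilibrium whose basin has full measure. For finitely many samples and arbitrarily small actuator noise, we obtain a performance bound that is uniform in time. An example shows that neither the exceptional null set nor the logarithm can be removed.
\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} MPPI, nonconvex model predictive control, almost global stability, dual Lyapunov functions, Laplace principle}

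{\noindent\small\textbf{AMS subject classifications:} 93B45, 93D20, 93E15, 49L20, 65C05}

\tableofcontents

\section{Introduction}

The stability of model predictive control is well understood when the planning problem is solved exactly: the optimal cost is then a Lyapunov function, whichever minimizer is applied \cite{Mayne,GR}. For nonconvex problems, such as steering a robot among obstacles, exact minimization is rarely available. A widely used substitute is model predictive path integral control \cite{Kappen,W17,W18}, which simulates many random plans in parallel and applies their cost-weighted average. Its theory lags behind its use, and closed-loop stability is listed as an open problem in \cite{Honda,YK2}. In this paper we prove closed-loop stability in the case that distinguishes nonconvex planning from convex planning, namely when several plans are optimal.

We consider the plant
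\begin{equation}\label{eq:plant}
x_{n+1}=F(x_n)+Bu_n,\qquad x_n\in\R^d,\quad u_n\in\R^m,
\end{equation}
where $B$ has rank $m$. Given a running cost $q$, a terminal cost $\phi$ and a plan $v=(v_0,\dots,v_{k-1})\in\R^{km}$, let
\[
S_k(x,v)=\sum_{j<k}q(y_j)+\phi(y_k),\qquad y_0=x,\quad y_{j+1}=F(y_j)+Bv_j,
\]
and
\[
J_k(x)=\min_v\Big\{S_k(x,v)+\tfrac12|v|^2\Big\}.
\]
Exact MPC with horizon $N\ge1$ applies the first input of a plan attaining $J_N(x_n)$. MPPI at temperature $\lambda>0$, in the form of \cite{W17}, starts from a warm start $\mu_n\in\R^{Nm}$, draws $K$ independent perturbations $\xi^i\sim\cN(0,\lambda I)$, and computes
\begin{equation}\tag{MPPI$_K$}\label{eq:K}
\widehat v_n=\mu_n+\frac{\sum_{i=1}^K\mathsf w_i\,\xi^i}{\sum_{i=1}^K\mathsf w_i},\qquad
\mathsf w_i=\exp\Big(-\frac{S_N(x_n,\mu_n+\xi^i)+\mu_n\cdot\xi^i}{\lambda}\Big).
\end{equation}
The first block $\widehat u_n\in\R^m$ of $\widehat v_n$ is sent to the plant. The next warm start is usually the shifted plan. A general quadratic input cost reduces to this setting by a linear change of the input. As $K\to\infty$, the warm start drops out and one obtains the \emph{mean-field} closed loop
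\begin{equation}\tag{MPPI$_\infty$}\label{eq:inf}
x_{n+1}=\Phi_\lambda(x_n):=F(x_n)+B\kappa_\lambda(x_n),\qquad \kappa_\lambda(x)=\int v_0\,\Pi_x(\mathrm dv),
\end{equation}
where $\Pi_x$ is the probability measure with density proportional to $\exp\big(-[S_N(x,v)+\frac12|v|^2]/\lambda\big)$.

For a fixed objective, the MPPI update has been analyzed as an optimization method in \cite{Yi,Homburger,FHKM,FB}. Closed-loop results are recent. Linear plants are treated in \cite{YK1,Yan,Ito}, and \cite{Ito} also gives a local nonlinear result for a modified scheme. In \cite{YK2}, nonlinear MPPI is shown to inherit the stability of a contracting reference policy, provided that it approximates this policy well enough. The closest result to ours is due to Lei, Ne\v si\'c and Pu \cite{LNP}. They allow nonconvex and nonsmooth costs, and prove that the closed loop reaches a neighborhood of the target in finite time with high probability. They assume that at every state the optimal plan is unique, with a cost gap that is uniform on sublevel sets \cite[Assumption 4]{LNP}.

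\subsection{Main challenges}
Uniqueness typically fails when there is a choice to make. If an obstacle can be passed on the left or on the right, there are states at which both routes cost the same. There $\Pi_x$ has two modes, and its mean may lead into the obstacle. This effect, known as \emph{mode averaging}, is not reduced by more samples or by a lower temperature. At such states $\kappa_\lambda$ is far from every optimal input, and the optimal cost need not decrease along \eqref{eq:inf}.

The problematic states form a thin layer when $\lambda$ is small, but this observation does not settle the question. A stabilizing feedback contracts volumes, so it can send a large set of initial states into a thin layer and keep it there. Section~\ref{sec:sharp} shows that this does happen in some systems.

A second difficulty is the length of the run. The finite-sample guarantees in \cite{YK1,LNP,Yan} concern a finite time window, since a bad batch of samples eventually occurs.

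\subsection{Solution}
We show that mode averaging limits itself. Averaging is costly only where the first input has a large variance under $\Pi_x$. This variance, divided by $\lambda$, is also the Jacobian of the controlled step in the input directions. Each costly step therefore expands volume, and a stabilizing cost leaves only a bounded amount of expansion per step. Our main results are as follows.
\begin{enumerate}
\item For almost every initial state, \eqref{eq:inf} satisfies the long-run cost bound of exact MPC up to an explicit loss per step, which is $O(1/\log(1/\lambda))$ as $\lambda\to0$ (Theorem~\ref{thm:cost}).
\item If the target is nondegenerate and $\lambda$ is small, \eqref{eq:inf} has an exponentially stable equilibrium at distance $o(\sqrt\lambda)$ from the target. Its basin is open and has full measure (Theorem~\ref{thm:stab}). A semi-global version is Corollary~\ref{cor:semi}.
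\item With arbitrarily small actuator noise and any bounded warm start, \eqref{eq:K} satisfies the same cost bound in expectation, up to a sampling error that is uniform in time (Theorem~\ref{thm:K}). Without noise, it follows the mean-field trajectory over times of order $K$ (Corollary~\ref{cor:shadow}).
\item For discretizations of a differential equation with step $h\le\lambda$, the loss is $O(\lambda)$ per unit time, and a number of samples linear in $N$ suffices (Corollary~\ref{cor:fast}).
\item The null set in (1) and (2) can be nonempty at every temperature, and the logarithm in (1) is necessary (Proposition~\ref{prop:sharp}).
\end{enumerate}
None of these results assumes anything about the number or the location of optimal plans away from the target.

\subsection{Methodological note}
We study the original scheme of \cite{W17}, whose weights contain the correction $\mu_n\cdot\xi^i$. In the variant analyzed in \cite{Ito,Yan} this term is absent and the warm start acts as a prior. Our results do not cover that variant, which can be unstable already for linear plants. Our hypotheses also do not contain those of \cite{LNP}, where the input may enter nonlinearly and the data need only be locally Lipschitz. We remove uniqueness at the price of the structure in Assumption~\ref{ass}. Remark~\ref{rem:scope} explains how general nonlinear plants fit this structure.

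\subsection{Technical innovations and borrowed tools}
That the Jacobian of a Gaussian-tilted mean is a covariance is classical, see \cite{Efron}. Fornasier, Huang, Klemenc and Malaspina \cite{FHKM} combine this identity with the Laplace principle to show that the MPPI iteration for a fixed objective with a unique minimizer is a contraction. We use the identity in Lemma~\ref{lem:vol}, and an argument of their type near the target in Theorem~\ref{thm:stab}. Dual Lyapunov functions are due to Rantzer \cite{Rantzer}, with discrete-time versions in \cite{VM,KWL}. Chaintron and Daudin \cite{CD} combine semiconcavity with an entropy estimate to control the Laplacian of a value function along a flow, in order to obtain vanishing viscosity rates. Our volume argument is a discrete-time relative of theirs.

The new ingredients are Lemma~\ref{lem:price}, which bounds the loss from averaging by a log-determinant, and Proposition~\ref{prop:dual}, which shows that a Gibbs measure of the soft value function is a dual Lyapunov function for MPPI.

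\section{The Mean-Field MPPI Scheme}\label{sec:setting}

A function $g$ is \emph{$c$-semiconcave} if $g-\frac c2|\cdot|^2$ is concave. Smooth functions with bounded Hessian, and minima of finitely many of them, are semiconcave \cite{CS}. We write $\cH(\cdot\,|\,\cdot)$ for the relative entropy, $\gamma_k=\cN(0,\lambda I_{km})$ and $J=J_{N-1}$.

\begin{assum}\label{ass}\leavevmode
\begin{description}
\item[A1] $F$ is Lipschitz with Lipschitz derivative. The costs $q,\phi\ge0$ are Lipschitz and semiconcave, and $J(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\item[A2] There is $\chi\ge0$ such that $\int g(F(x))\dd x\le e^\chi\int g(x)\dd x$ for all Borel $g\ge0$.
\item[A3] There are $a\in(0,1]$ and $\varepsilon\ge0$ such that, for all $x$,
\begin{equation}\label{eq:A3}
J_N(x)\le J_{N-1}(x)+(1-a)q(x)+\varepsilon .
\end{equation}
\end{description}
\end{assum}

Condition A3 is the usual relaxed dynamic programming inequality \cite{GR}. It says that exact MPC satisfies
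\begin{equation}\label{eq:nominal}
J(x_{n+1})-J(x_n)\le-aq(x_n)-\tfrac12|u_n|^2+\varepsilon .
\end{equation}
It holds with $a=1$ under the standard terminal condition
\begin{equation}\tag{A3$'$}\label{eq:clf}
q(x)+\min_u\Big\{\tfrac12|u|^2+\phi(F(x)+Bu)\Big\}\le\phi(x)+\varepsilon\qquad\text{for all }x.
\end{equation}

\begin{remark}\label{rem:scope}
Condition A2 holds if $F$ is injective and $|\det DF|\ge e^{-\chi}$, so it is natural for sampled differential equations. Let $\dot p=f(p,w)$, where $f$ has bounded first and second derivatives, and let $\mathcal F(p,w)$ be the flow over one sampling interval with constant input $w$. If MPPI samples the increments of the input, as in \cite{Kim}, the plant is \eqref{eq:plant} with
\[
x=(p,w),\qquad F(x)=(\mathcal F(p,w),w),\qquad Bu=(0,u).
\]
This $F$ satisfies A2 and the regularity required in A1. Smooth input saturations can be included in $f$.
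\end{remark}

If $g$ is $l$-Lipschitz and $c$-semiconcave, then for every $b$ the function $g(F(\cdot)+b)$ is Lipschitz and semiconcave with constants
\begin{equation}\label{eq:comp}
l\,\Lip(F)\qquad\text{and}\qquad c\,\Lip(F)^2+l\,\Lip(DF).
\end{equation}
By induction, $S_k(\cdot,v)$ is Lipschitz and semiconcave, uniformly in $v$. We fix $L>0$ and $\beta\ge0$ such that
\begin{equation}\label{eq:Lbeta}
w\mapsto S_k(z+Bw,v)\ \text{ is $L$-Lipschitz and $\beta$-semiconcave for all $k\le N-1$, $z$ and $v$.}
\end{equation}
These constants do not depend on $\lambda$. The \emph{soft value functions} are
\[
V_k(x)=-\lambda\log\int e^{-S_k(x,v)/\lambda}\,\gamma_k(\mathrm dv),\qquad V_0=\phi,\qquad V:=V_{N-1}.
\]
They are nonnegative. For $k\le N-1$, the function $w\mapsto V_k(z+Bw)$ is again $L$-Lipschitz and, by H\"older's inequality, $\beta$-semiconcave. By Fubini's theorem they satisfy the soft Bellman equation
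\begin{equation}\label{eq:bellman}
V_{k+1}(x)=q(x)-\lambda\log\int e^{-V_k(F(x)+Bw)/\lambda}\,\gamma_1(\mathrm dw).
\end{equation}
Our estimates involve the quantities
\begin{equation}\label{eq:const}
\begin{gathered}
\Gamma=2+\frac{L^2}\lambda,\qquad \omega=\frac{(1+\beta)\lambda\Gamma}{\log\Gamma},\qquad \chi_*=\chi+m\log(1+\beta),\\
\eta=N\lambda\Big(2+\frac{m\beta}2+\frac m2\log\Gamma\Big),\qquad \delta=\varepsilon+\eta+\omega\chi_* .
\end{gathered}
\end{equation}
As $\lambda\to0$, we have $\eta=O(\lambda\log(1/\lambda))$ and $\omega\sim(1+\beta)L^2/\log(1/\lambda)$.

The next lemma is a quantitative Laplace principle for the values. Its proof is given in the Appendix.

\begin{lemma}\label{lem:laplace}
Under A1 we have $|V-J|\le\eta$ and $V_N-V\le J_N-J+\eta$. If \eqref{eq:clf} holds, then also $V_N-V\le\varepsilon+m\beta\lambda/2$.
\end{lemma}

By A1 and Lemma~\ref{lem:laplace}, the constant $\mathcal Z=\int e^{-V/\omega}\dd x$ is finite. We define the probability density
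\[
\rho(x)=\mathcal Z^{-1}e^{-V(x)/\omega},
\]
and use the same letter for the corresponding measure.

\section{Almost Global Convergence of the Mean-Field Scheme}\label{sec:mf}

For $z\in\R^d$ define
\[
W(z)=-\lambda\log\int e^{-V(z+Bw)/\lambda}\gamma_1(\mathrm dw),\qquad
\pi_z(\mathrm dw)=e^{[W(z)-V(z+Bw)]/\lambda}\gamma_1(\mathrm dw).
\]
Let $\bar u(z)$ be the mean of $\pi_z$, let $\lambda C(z)$ be its covariance matrix, and set $\mathcal T(z)=z+B\bar u(z)$. All these functions are continuous. The law of $v_0$ under $\Pi_x$ is $\pi_{F(x)}$. Hence
\begin{equation}\label{eq:factor}
\kappa_\lambda=\bar u\circ F,\qquad \Phi_\lambda=\mathcal T\circ F,\qquad V_N=q+W\circ F .
\end{equation}

\subsection{The price of averaging}
In the next two proofs we fix $z$, write $g(w)=V(z+Bw)$, and take expectations with respect to $w\sim\pi_z$. The density of $\pi_z$ is proportional to $e^{-U}$, where $U=(g+\frac12|\cdot|^2)/\lambda$. Since $g$ is Lipschitz, integration by parts gives
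\begin{equation}\label{eq:stein}
\E[w+\nabla g(w)]=0,\qquad \E\big[(w-\bar u)(w+\nabla g(w))^\top\big]=\lambda I .
\end{equation}

\begin{lemma}\label{lem:cov}
Under A1, for all $z$ we have $|\bar u(z)|\le L$ and $(1+\beta)^{-1}I\preceq C(z)\preceq\Gamma I$.
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:stein} gives $|\bar u|\le L$. Let $e$ be a unit vector and $c=e^\top Ce$. The second identity and the Cauchy--Schwarz inequality give
\[
\lambda c\le\lambda+L\sqrt{\lambda c}\le\lambda+\tfrac12L^2+\tfrac12\lambda c ,
\]
so that $c\le\Gamma$.

For the lower bound let $Y=e\cdot\nabla U(w)$. This variable is centered and has Gaussian tails. By semiconcavity, $U(w+te)\le U(w)+tY+(1+\beta)t^2/(2\lambda)$ for almost every $w$. Therefore
\[
1=\E\,e^{U(w)-U(w+te)}\ge e^{-(1+\beta)t^2/(2\lambda)}\,\E\,e^{-tY}.
\]
Expanding at $t=0$, we find $\E Y^2\le(1+\beta)/\lambda$. By \eqref{eq:stein},
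\[
1=\big(\E[\,e\cdot(w-\bar u)\,Y]\big)^2\le\lambda c\,\E Y^2\le(1+\beta)c .\qedhere
\]
\end{proof}

In particular,
\[
D(z):=\log\det\big((1+\beta)C(z)\big)\ge0 .
\]
This quantity bounds the loss incurred by applying the mean of $\pi_z$.

\begin{lemma}\label{lem:price}
Under A1, for all $z\in\R^d$,
\begin{equation}\label{eq:price}
V(\mathcal T(z))+\tfrac12|\bar u(z)|^2\le W(z)+\omega D(z).
\end{equation}
\end{lemma}
\begin{proof}
By semiconcavity, for almost every $w$,
\[
g(\bar u)\le g(w)+\nabla g(w)\cdot(\bar u-w)+\tfrac\beta2|\bar u-w|^2 .
\]
Taking the trace in \eqref{eq:stein} gives $\E[\nabla g(w)\cdot(\bar u-w)]=\lambda(\tr C-m)$. Hence
\[
g(\bar u)\le\E g+\lambda\big((1+\beta)\tr C-m\big).
\]
By the definition of $\pi_z$,
\[
W(z)=\E g+\lambda\cH(\pi_z|\gamma_1)=\E g+\tfrac12|\bar u|^2+\lambda\cH\big(\pi_z|\cN(\bar u,\lambda I)\big)\ge\E g+\tfrac12|\bar u|^2 .
\]
Let $t_1,\dots,t_m$ be the eigenvalues of $(1+\beta)C$. The last two displays give
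\[
g(\bar u)+\tfrac12|\bar u|^2\le W(z)+\lambda\sum_{i=1}^m(t_i-1).
\]
By Lemma~\ref{lem:cov}, $1\le t_i\le t_*:=(1+\beta)\Gamma$. The logarithm lies above its chord on $[1,t_*]$, so
\[
\lambda(t_i-1)\le\lambda\frac{t_*-1}{\log t_*}\log t_i\le\omega\log t_i .
\]
Summing over $i$ proves \eqref{eq:price}.
\end{proof}

\subsection{A dual Lyapunov function}
We now show that $D$ also measures the expansion of volume.

\begin{lemma}\label{lem:vol}
Under A1--A2, for every Borel function $g\ge0$,
\[
\int g(\Phi_\lambda(x))\,e^{D(F(x))}\dd x\le e^{\chi_*}\int g(x)\dd x .
\]
\end{lemma}
\begin{proof}
Fix $z_0$ orthogonal to the range of $B$. Then $\mathcal T(z_0+Bs)=z_0+B\mathcal M(s)$, where
\begin{equation}\label{eq:M}
\mathcal M(s)=s+\bar u(z_0+Bs)=\frac{\int w\,e^{-V(z_0+Bw)/\lambda}e^{-|w-s|^2/(2\lambda)}\dd w}{\int e^{-V(z_0+Bw)/\lambda}e^{-|w-s|^2/(2\lambda)}\dd w}.
\end{equation}
The map $\mathcal M$ is smooth, and differentiation under the integral gives $\nabla\mathcal M(s)=C(z_0+Bs)$. This matrix is positive definite, so $\mathcal M$ is strictly monotone and hence injective. By the change of variables formula,
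\[
\int g(z_0+B\mathcal M(s))\det C(z_0+Bs)\dd s\le\int g(z_0+Bs)\dd s .
\]
Integrating over $z_0$, we obtain $\int g(\mathcal T(z))e^{D(z)}\dd z\le(1+\beta)^m\int g$. The claim follows from A2 and \eqref{eq:factor}.
\end{proof}

Let
\[
\ell(x)=aq(x)+\tfrac12|\kappa_\lambda(x)|^2,\qquad r(x,\zeta)=V(\Phi_\lambda(x)+B\zeta)-V(\Phi_\lambda(x)).
\]
The input error $\zeta\in\R^m$ is needed only in Section~\ref{sec:K}. Note that $r(x,0)=0$.

\begin{proposition}\label{prop:dual}
Let A1--A2 hold, and let \eqref{eq:A3} hold on a Borel set $\Omega$. Then, for all $\zeta\in\R^m$ and all Borel $g\ge0$,
\begin{equation}\label{eq:dual}
\int_\Omega g(\Phi_\lambda(x)+B\zeta)\exp\Big(\frac{\ell(x)-\delta-r(x,\zeta)}\omega\Big)\rho(\mathrm dx)\le\int g\dd\rho .
\end{equation}
Under \eqref{eq:clf}, this holds with $a=1$ and with $\eta$ replaced by $m\beta\lambda/2$ in the definition of $\delta$.
\end{proposition}
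\begin{proof}
Let $x\in\Omega$. By Lemma~\ref{lem:price}, \eqref{eq:factor}, Lemma~\ref{lem:laplace} and \eqref{eq:A3},
\begin{align*}
V(\Phi_\lambda(x))+\tfrac12|\kappa_\lambda(x)|^2&\le V_N(x)-q(x)+\omega D(F(x))\\
&\le V(x)-aq(x)+\varepsilon+\eta+\omega D(F(x)).
\end{align*}
After dividing by $\omega$ and exponentiating, this reads
\[
\exp\Big(\frac{\ell(x)-\delta-r(x,\zeta)}\omega\Big)\rho(x)\le\rho(\Phi_\lambda(x)+B\zeta)\,e^{D(F(x))-\chi_*}.
\]
We conclude by applying Lemma~\ref{lem:vol} to $(g\rho)(\cdot+B\zeta)$. Under \eqref{eq:clf} we use the last bound of Lemma~\ref{lem:laplace} instead.
\end{proof}

\begin{theorem}\label{thm:cost}
Let A1--A3 hold, let $\lambda>0$ be arbitrary, and let $x_n=\Phi_\lambda^n(x_0)$. Then, for every $M\ge1$,
\begin{equation}\label{eq:exp}
\int\exp\Big(\frac1\omega\sum_{n<M}\big(\ell(x_n)-\delta\big)\Big)\rho(\mathrm dx_0)\le1 .
\end{equation}
Consequently, for Lebesgue almost every $x_0$,
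\begin{equation}\label{eq:ae}
\limsup_{M\to\infty}\frac1M\sum_{n<M}\ell(x_n)\le\delta .
\end{equation}
If $x_0$ is random with law $\rho_0$, then for every $M\ge1$,
\begin{equation}\label{eq:mean}
\E\sum_{n<M}\ell(x_n)\le\omega\cH(\rho_0|\rho)+M\delta .
\end{equation}
\end{theorem}
\begin{proof}
Let $g_M(x_0)$ be the integrand in \eqref{eq:exp}, with $g_0=1$. Then $g_{M+1}=e^{(\ell-\delta)/\omega}\,g_M\circ\Phi_\lambda$. Applying \eqref{eq:dual} with $\zeta=0$ gives $\int g_{M+1}\dd\rho\le\int g_M\dd\rho$, which proves \eqref{eq:exp}.

By Markov's inequality, $\rho(g_M>M^2)\le M^{-2}$. The Borel--Cantelli lemma gives \eqref{eq:ae} for $\rho$-almost every $x_0$, and $\rho$ has a positive density.

For \eqref{eq:mean} we may assume that $\cH(\rho_0|\rho)<\infty$. Then $\E[g_M(x_0)\rho(x_0)/\rho_0(x_0)]\le1$, and Jensen's inequality gives $\E\log g_M(x_0)\le\cH(\rho_0|\rho)$.
\end{proof}

\begin{remark}
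By \eqref{eq:nominal}, exact MPC satisfies \eqref{eq:mean} with right-hand side $\E J(x_0)+M\varepsilon$. Suppose that $\rho_0$ is a bounded density with finite first moment. Then, as $\lambda\to0$,
\[
\omega\cH(\rho_0|\rho)=\E V(x_0)+\omega\int\rho_0\log\rho_0+\omega\log\mathcal Z\le\E J(x_0)+O(\omega).
\]
Here we used $\mathcal Z\le e^\eta\int e^{-J}$ for $\omega\le1$. Thus MPPI also inherits the transient bound of exact MPC.
\end{remark}

\subsection{Almost global exponential stability}
To pass from small average cost to convergence, we assume that the target $0$ is nondegenerate.

\begin{assum}\label{ass4}\leavevmode
\begin{description}
\item[A4] We have $\varepsilon=0$, $F(0)=0$ and $q(0)=\phi(0)=0$. The functions $F,q,\phi$ are $C^2$ near $0$, the matrix $Q=\nabla^2q(0)$ is positive definite, and $\inf_{|x|\ge s}q(x)>0$ for every $s>0$.
\end{description}
\end{assum}

\begin{theorem}\label{thm:stab}
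Let A1--A4 hold. There are $\lambda_0,c_0>0$, $\theta\in(0,1)$, a norm $|\cdot|_P$, and a closed ball $\cB$ of this norm centered at $0$, such that the following holds for all $\lambda\le\lambda_0$.
\begin{enumerate}
\item $\Phi_\lambda$ maps $\cB$ into its interior and is $\theta$-Lipschitz on $\cB$ with respect to $|\cdot|_P$. Its fixed point $x_\lambda\in\cB$ satisfies $|x_\lambda|=o(\sqrt\lambda)$ as $\lambda\to0$.
\item For every $M\ge1$,
\[
\rho\{x_0:\ x_0,\dots,x_{M-1}\notin\cB\}\le e^{-c_0M/\omega}.
\]
\end{enumerate}
In particular, $x_\lambda$ is exponentially stable, and its basin of attraction is open and has full Lebesgue measure.
\end{theorem}
\begin{proof}
\textbf{Step 1: the linear-quadratic approximation.}
Let $G_k(x,v)=S_k(x,v)+\frac12|v|^2$. This function is $C^2$ near the origin. Since $q$ and $\phi$ are minimal at $0$, their gradients vanish there. The second-order Taylor polynomial of $G_k$ is therefore the cost of the linear-quadratic problem with dynamics $(DF(0),B)$ and weights $Q$, $\nabla^2\phi(0)$. Let $\frac12x^\top P_kx$ be the value of that problem.

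A minimizer of $G_k(x,\cdot)$ satisfies $\frac12|v|^2\le G_k(x,0)=O(|x|^2)$. Hence $J_k(x)=\frac12x^\top P_kx+o(|x|^2)$. With $P=P_{N-1}$, inequality \eqref{eq:A3} gives $P_N\preceq P+(1-a)Q$.

Let $\mathsf Kx$ be the first optimal input of the linear-quadratic problem with horizon $N$, and let $A=DF(0)+B\mathsf K$. By dynamic programming, $P_N=Q+\mathsf K^\top\mathsf K+A^\top PA$. Therefore
\[
A^\top PA\preceq P-aQ .
\]
Since $P\succeq0$, we get $P\succ0$. Moreover, $A$ has operator norm less than $1$ for the norm $|x|_P=(x^\top Px)^{1/2}$.

\textbf{Step 2: contraction near the target.}
Write $G=G_N$ and $H=\nabla_v^2G(0,0)\succeq I$. The function $G$ is Lipschitz in $x$, uniformly in $v$, so $\kappa_\lambda$ is locally Lipschitz. Call $x$ \emph{regular} if $G(\cdot,v)$ is differentiable at $x$ for almost every $v$. By the theorems of Rademacher and Fubini, almost every $x$ is regular. At regular points, dominated convergence gives
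\begin{equation}\label{eq:Dk}
D\kappa_\lambda(x)=-\lambda^{-1}\Cov_{\Pi_x}\big(v_0,\nabla_xG(x,v)\big).
\end{equation}

Let $x^j\to0$ and $\lambda_j\to0$, and let $v^j$ minimize $G(x^j,\cdot)$. Then $v^j\to0$. Choose $s>0$ such that $G$ is $C^2$ with $\nabla_v^2G\succeq\frac12I$ on $\{|x|\le s,\ |v|\le s\}$. For large $j$ and all $v$,
\begin{equation}\label{eq:growth}
G(x^j,v)-G(x^j,v^j)\ge\tfrac18|v-v^j|^2 .
\end{equation}
For $|v|\le s$ this follows from strong convexity. For $|v|>s$ it follows from $G\ge\frac12|v|^2$, $G(x^j,v^j)\to0$ and $v^j\to0$. Since $\nabla_xG$ is bounded, and is $C^1$ near the origin, we also have
\begin{equation}\label{eq:lipgrad}
|\nabla_xG(x^j,v)-\nabla_xG(x^j,v^j)|\le C|v-v^j|
\end{equation}
wherever the gradient exists, with $C$ independent of $j$.

Substitute $v=v^j+\sqrt{\lambda_j}\,y$. The weight $\exp(-[G(x^j,v)-G(x^j,v^j)]/\lambda_j)$ converges pointwise to $e^{-y^\top Hy/2}$, and by \eqref{eq:growth} it is at most $e^{-|y|^2/8}$. The difference in \eqref{eq:lipgrad}, divided by $\sqrt{\lambda_j}$, is at most $C|y|$ in norm and converges pointwise to $D_v\nabla_xG(0,0)y$. If the $x^j$ are regular, dominated convergence in \eqref{eq:Dk} shows that $D\kappa_{\lambda_j}(x^j)$ converges to the first block row of $-H^{-1}D_x\nabla_vG(0,0)$. This block row is $\mathsf K$. Taking instead $x^j=0$ and $v^j=0$, the same substitution gives $\kappa_\lambda(0)=o(\sqrt\lambda)$.

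Thus $D\Phi_\lambda(x)\to A$ as $(x,\lambda)\to(0,0)$ through regular points. Fix $\theta<1$ larger than the operator norm of $A$. There is a ball $\cB$ such that, for small $\lambda$, the operator norm of $D\Phi_\lambda$ is at most $\theta$ almost everywhere in $\cB$. Since $\Phi_\lambda$ is locally Lipschitz and $\cB$ is convex, $\Phi_\lambda$ is $\theta$-Lipschitz on $\cB$. As $\Phi_\lambda(0)=o(\sqrt\lambda)$, it maps $\cB$ into its interior for small $\lambda$. Its fixed point satisfies $|x_\lambda|_P\le|\Phi_\lambda(0)|_P/(1-\theta)$. This proves (1).

\textbf{Step 3: almost every trajectory enters $\cB$.}
Let $c_0=\frac a2\inf_{x\notin\cB}q(x)>0$. Since $\varepsilon=0$, we have $\delta\le c_0$ for small $\lambda$. Then $\ell-\delta\ge c_0$ outside $\cB$, and (2) follows from \eqref{eq:exp} and Markov's inequality. Letting $M\to\infty$, we see that almost every trajectory enters $\cB$. The basin is the union of the preimages of the interior of $\cB$ under the continuous maps $\Phi_\lambda^n$, so it is open.
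\end{proof}

In many applications \eqref{eq:A3} is known only on a sublevel set. The exceptional set is then small, although it need not be null.

\begin{corollary}\label{cor:semi}
Let A1, A2 and A4 hold, and let \eqref{eq:A3} hold on $\Omega=\{J\le c\}$ for some $c>0$. Then Theorem~\ref{thm:stab}(1) remains true. Moreover, there is $C>0$ such that, for all small $\lambda$ and all $c'<c$, the states in $\{J\le c'\}$ that are not attracted by $x_\lambda$ have Lebesgue measure at most
\[
Ce^{-(c-c')/\omega}.
\]
For fixed $c'$, this is bounded by a constant times a positive power of $\lambda$.
\end{corollary}
\begin{proof}
Steps 1 and 2 above use \eqref{eq:A3} only near $0$. Let $\Omega'=\Omega\setminus\cB$. By \eqref{eq:dual}, for small $\lambda$ and all Borel $g\ge0$,
\[
\int_{\Omega'}g\circ\Phi_\lambda\dd\rho\le e^{-c_0/\omega}\int g\dd\rho\le\frac12\int g\dd\rho .
\]
By iteration, the states whose trajectory stays in $\Omega'$ forever form a null set. Those with $x_0,\dots,x_{n-1}\in\Omega'$ and $x_n\notin\Omega$ have $\rho$-measure at most $2^{-n}\rho(\Omega^c)$. Summing over $n\ge1$, the states of $\Omega$ that never enter $\cB$ have $\rho$-measure at most $\rho(\Omega^c)$.

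Since $|V-J|\le\eta$, those among them with $J\le c'$ have Lebesgue measure at most
\[
e^{(c'+2\eta)/\omega}\int_{\{J>c\}}e^{-J/\omega}\dd x\le e^{2\eta/\omega}e^{-(c-c')/\omega}\int e^{c-J}\dd x,
\]
provided that $\omega\le1$. Finally, $\eta/\omega\to0$ as $\lambda\to0$.
\end{proof}

\section{Sampling Errors and Convergence of the Finite-Sample Scheme}\label{sec:K}

We return to \eqref{eq:K}. The warm start $\mu_n$ may be any function of the past and of $x_n$, subject to $|\mu_n|\le R$. The shifted previous plan, clipped to this ball, is an example. Let $e_n=\widehat u_n-\kappa_\lambda(x_n)$ be the sampling error, and set
\[
\Theta=2\big(R+L+2\sqrt{m\lambda}\big)^2\exp\Big(\frac{12(L\sqrt N+R)^2}\lambda\Big).
\]
The following bound for self-normalized importance sampling is of a standard type, cf.\ \cite{APSS}. We need it uniformly in the state, and give the proof in the Appendix.

\begin{lemma}\label{lem:mc}
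Under A1, conditionally on $x_n$ and on the past, $\E|e_n|^2\le\Theta/K$.
\end{lemma}

\subsection{A bound that is uniform in time}
A small error could still keep the state on the exceptional set of Theorem~\ref{thm:cost}. An independent noise of comparable size prevents this. We therefore consider
\begin{equation}\label{eq:noisy}
x_{n+1}=F(x_n)+B(\widehat u_n+\sigma Z_n),
\end{equation}
where $\sigma>0$ and the $Z_n\sim\cN(0,I_m)$ are independent of each other, of $x_0$ and of the perturbations $\xi^i$. The term $\sigma Z_n$ may be actuator noise or a dither added by the controller.

\begin{theorem}\label{thm:K}
Let A1--A3 hold, and let $x_0\sim\rho_0$ with $\cH(\rho_0|\rho)<\infty$. For all $\lambda,\sigma>0$ and $K,M\ge1$, the closed loop \eqref{eq:K}, \eqref{eq:noisy} satisfies
\begin{equation}\label{eq:Kbound}
\begin{split}
\frac1M\sum_{n<M}\E\Big[aq(x_n)+\frac12|\widehat u_n|^2\Big]\le{}&\frac{\omega\cH(\rho_0|\rho)}M+\delta+\frac{m\beta\sigma^2}2\\
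&+2L\sqrt{\frac\Theta K}+\Big(1+\beta+\frac\omega{\sigma^2}\Big)\frac\Theta{2K}.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Let $\zeta_n=e_n+\sigma Z_n$, so that $x_{n+1}=\Phi_\lambda(x_n)+B\zeta_n$. Define
\[
X=\frac1\omega\sum_{n<M}\big(\ell(x_n)-\delta-r(x_n,\zeta_n)\big).
\]
This is a deterministic function of $(x_0,\zeta_0,\dots,\zeta_{M-1})$. Iterating \eqref{eq:dual} as in Theorem~\ref{thm:cost}, we get
\begin{equation}\label{eq:frozen}
\int e^{X}\rho(\mathrm dx_0)\le1\qquad\text{for every fixed }(\zeta_0,\dots,\zeta_{M-1}).
\end{equation}

Let $\mathcal F_n$ be generated by $x_0$, by all perturbations drawn up to and including step $n$, and by $Z_0,\dots,Z_{n-1}$. Then $e_n$ is $\mathcal F_n$-measurable and $Z_n$ is independent of $\mathcal F_n$. The variable
\[
\Lambda=\prod_{n<M}\exp\Big(-\frac{e_n\cdot Z_n}\sigma-\frac{|e_n|^2}{2\sigma^2}\Big)
\]
has mean one. Under the measure with density $\Lambda$, the law of $x_0$ is still $\rho_0$, and the conditional law of $\zeta_n$ given $\mathcal F_n$ is $\cN(0,\sigma^2I)$. Under this measure the $\zeta_n$ are therefore independent of $x_0$, and \eqref{eq:frozen} gives
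\[
\E\Big[\Lambda\,e^X\frac{\rho(x_0)}{\rho_0(x_0)}\Big]\le1 .
\]
Since $\ell\ge0$ and $|r(x,\zeta)|\le L|\zeta|$, the logarithm of the integrand is bounded below by an integrable variable. Jensen's inequality and Lemma~\ref{lem:mc} yield
\begin{equation}\label{eq:EX}
\E X\le\cH(\rho_0|\rho)+\sum_{n<M}\frac{\E|e_n|^2}{2\sigma^2}\le\cH(\rho_0|\rho)+\frac{M\Theta}{2\sigma^2K}.
\end{equation}

By semiconcavity, $r(x_n,\zeta)\le p\cdot\zeta+\frac\beta2|\zeta|^2$ for all $\zeta$, where $p$ depends only on $x_n$ and $|p|\le L$. Hence
\[
\E[r(x_n,\zeta_n)\mid\mathcal F_n]\le L|e_n|+\tfrac\beta2\big(|e_n|^2+m\sigma^2\big).
\]
By Lemma~\ref{lem:cov}, we also have $\frac12|\widehat u_n|^2\le\frac12|\kappa_\lambda(x_n)|^2+L|e_n|+\frac12|e_n|^2$. Inserting these two bounds in \eqref{eq:EX} and using Lemma~\ref{lem:mc} once more proves \eqref{eq:Kbound}.
\end{proof}

\begin{remark}
The noise may vanish as the number of samples grows. For $\sigma^2=K^{-1/2}$, the last three terms in \eqref{eq:Kbound} are $O(K^{-1/2})$, uniformly in $M$. If $q\ge q_*>0$ outside a set, then dividing \eqref{eq:Kbound} by $aq_*$ bounds the expected fraction of time spent outside this set.
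\end{remark}

Without any noise, we obtain a guarantee over times of order $K$.

\begin{corollary}\label{cor:shadow}
Let A1--A4 hold, let $\lambda\le\lambda_0$, and let $\sigma=0$ in \eqref{eq:noisy}. For almost every $x_0$ and every $s>0$ there is $C>0$ such that, for all $K,M\ge1$,
\[
\mathbb P\Big(\max_{n\le M}|x_n-\Phi_\lambda^n(x_0)|>s\Big)\le\frac{CM}K .
\]
\end{corollary}
\begin{proof}
Let $x_0$ be in the basin of $x_\lambda$. From some time $n_0$ on, its orbit stays in a compact subset of the interior of $\cB$. We use the continuity of $\Phi_\lambda$ up to time $n_0$ and the contraction property afterwards. This gives $s'>0$ such that $|x_n-\Phi_\lambda^n(x_0)|\le s$ whenever $|e_0|,\dots,|e_{n-1}|\le s'$. By Lemma~\ref{lem:mc} and a union bound, one of the first $M$ errors exceeds $s'$ with probability at most $M\Theta/(Ks'^2)$.
\end{proof}

\subsection{Small time steps}
Consider $\dot x=f(x)+B_0\mathrm u$ with running cost $q_0(x)+\frac12|\mathrm u|^2$, terminal cost $\phi$ and planning time $T$. Its Euler discretization with step $h=T/N$ is \eqref{eq:plant} with
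\[
F=\mathrm{id}+hf,\qquad B=\sqrt h\,B_0,\qquad q=hq_0,\qquad u=\sqrt h\,\mathrm u .
\]
In these variables, $|\mu_n|\le R$ bounds the $L^2(0,T)$ norm of the warm start.

\begin{corollary}\label{cor:fast}
Let $f$ and $Df$ be Lipschitz, and let $q_0,\phi\ge0$ be Lipschitz and semiconcave. Assume $h\Lip(f)\le\frac12$, the growth condition in A1, and \eqref{eq:clf} with $\varepsilon=h\varepsilon_0$. There is $C>0$, independent of $h$, $\lambda$ and $\varsigma$, such that the following holds for $h\le\lambda\le1$ and $0<\varsigma\le1$.
\begin{enumerate}
\item For almost every $x_0$, the long-run cost per unit time of \eqref{eq:inf} is at most $\varepsilon_0+C\lambda$.
\item If $\cH(\rho_0|\rho)<\infty$, $\sigma^2=\varsigma\lambda$ and $K\ge e^{C/\lambda}N/\varsigma$, the same bound holds for the expected long-run cost per unit time of \eqref{eq:K}, \eqref{eq:noisy}.
\end{enumerate}
\end{corollary}
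\begin{proof}
We have $\Lip(F)\le1+O(h)$ and $\Lip(DF)=O(h)$. By \eqref{eq:comp}, the Lipschitz and semiconcavity constants of $S_k(\cdot,v)$ stay bounded for $k\le T/h$. Thus we may take $L^2$ and $\beta$ of order $h$. The map $F$ is injective and $\det DF\ge(1-h\Lip(f))^d$, so A2 holds with $\chi=O(h)$. It follows that $\chi_*=O(h)$ and $\omega=O(\lambda+h)=O(\lambda)$.

By the last part of Proposition~\ref{prop:dual}, we may take $a=1$ and $\delta\le h(\varepsilon_0+O(\lambda))$. Dividing \eqref{eq:ae} by $h$ proves (1).

Since $L^2N=O(1)$, we have $\Theta\le e^{O(1/\lambda)}$. After division by $h$, the last three terms of \eqref{eq:Kbound} are of order at most
\[
\lambda+\sqrt{\frac\Theta{hK}}+\frac\Theta{\varsigma hK}.
\]
This is $O(\lambda)$ under the stated condition on $K$, if $C$ is large enough.
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

We describe a planar system with an obstacle that can be passed on either side. Let $d=2$, $m=1$, $B=(0,1)^\top$ and $p=(1,0)$. Fix any horizon $N$. Let $\psi(x)=\psi_1(x_1)\psi_2(x_2)$ and $\widetilde\psi(x)=\widetilde\psi_1(x_1)\widetilde\psi_2(x_2)$, where the factors are smooth, take values in $[0,1]$, and have the following properties:
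\begin{itemize}
\item $\psi_1$ is nondecreasing, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[\frac34,\infty)$;
\item $\psi_2$ is even, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$;
\item $\widetilde\psi_1$ vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$;
\item $\widetilde\psi_2$ is even, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.
\end{itemize}
For $0\le\tau\le1/200$ let
\begin{equation}\label{eq:example}
F(x)=\tau x+(1-\tau)\psi(x)p,\qquad q(x)=\sqrt{1+|x|^2}-1,\qquad\phi=2q+13\widetilde\psi .
\end{equation}

\begin{proposition}\label{prop:sharp}
The system \eqref{eq:example} satisfies A1, A4 and \eqref{eq:clf} with $\varepsilon=0$. The constants $L$ and $\beta$ can be chosen independently of $\tau$. If $\tau>0$, it satisfies A2 with $\chi=2\log(1/\tau)$. Moreover:
\begin{enumerate}
\item For every $\lambda>0$, the point $p$ is an equilibrium of \eqref{eq:inf}.
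\item If $\lambda\ge2L^2\tau$, every trajectory of \eqref{eq:inf} starting in $\Sigma=\{x_1\ge\frac34,\ |x_2|\le\frac12\}$ converges to $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Conditions A1 and A4 are immediate, with $J\ge q$ and with derivative bounds that are uniform in $\tau$. For $\tau>0$, the map $F$ is triangular and injective, and $\det DF\ge\tau^2$. This gives A2.

To check \eqref{eq:clf}, note that $q$ is $1$-Lipschitz and that $q(\tau x)\le\tau q(x)$ by convexity.

If $\psi(x)=0$, take $u=0$, so that the next state is $\tau x$. If $\widetilde\psi(\tau x)>0$, then $x_1>50$ and $13\le q(x)/2$. In either case the left-hand side of \eqref{eq:clf} is at most $(\frac32+2\tau)q(x)\le\phi(x)$.

If $\psi(x)>0$, then $\widetilde\psi(x)=1$ and $|x_2|<1$. Take $u=3$. The next state $y$ has $y_2>2$, so $\widetilde\psi(y)=0$, and $q(y)\le\tau q(x)+4$. The left-hand side of \eqref{eq:clf} is at most $(1+2\tau)q(x)+\frac92+8\le\phi(x)$.

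The data are invariant under $(x_2,u)\mapsto(-x_2,-u)$, so $\bar u(z_1,0)=0$. By \eqref{eq:M} and Lemma~\ref{lem:cov}, we have $\mathcal T(z)_1=z_1$ and $|\mathcal T(z)_2|\le\Gamma|z_2|$. On $\Sigma$ we have $F(x)=p+\tau(x-p)$, and therefore
\[
\Phi_\lambda(x)_1-1=\tau(x_1-1),\qquad|\Phi_\lambda(x)_2|\le\tau\Gamma|x_2| .
\]
This proves (1). If $\lambda\ge2L^2\tau$, then $\tau\Gamma\le2\tau+\frac12<1$. Hence $\Sigma$ is invariant, and (2) follows.
\end{proof}

\begin{remark}
Exact MPC stabilizes \eqref{eq:example} globally, by \eqref{eq:nominal}. The optimal plan at $p$ is not unique, since a unique one would be symmetric and would keep the state at $p$. The example has three consequences.

(a) For $\tau>0$ all our assumptions hold, but $p$ is never attracted to the target. Thus ``almost every'' cannot be replaced by ``every'' in Theorems~\ref{thm:cost} and~\ref{thm:stab}.

(b) For $\tau=0$, MPPI fails on $\Sigma$ at every temperature. Thus A2 cannot be omitted.

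(c) For $\tau>0$, MPPI fails on $\Sigma$ unless $\lambda<2L^2e^{-\chi/2}$. The temperature must therefore be exponentially small in $\chi$. Choosing $\tau=\lambda/(2L^2)$ gives $\chi\sim2\log(1/\lambda)$ and a long-run cost $q(p)=\sqrt2-1$ on $\Sigma$. Hence the term $\omega\chi$ in $\delta$, which is of order $\chi/\log(1/\lambda)$, cannot be improved by more than a constant factor uniformly in $\chi$. We do not claim that the rate is optimal for each fixed system.
\end{remark}

\section{Conclusion and outlook}

We proved that MPPI stabilizes almost every initial state of a nonconvex control problem without any uniqueness of optimal plans, and we gave a finite-sample performance bound that is uniform in time. Both results follow from one inequality, which compares the loss from averaging with the volume expansion that averaging produces.

Several questions remain open. Our time-uniform finite-sample bound needs an independent noise, and we do not know whether the sampling noise of MPPI alone is enough. The constant $\Theta$ is exponential in $1/\lambda$, because it allows the worst admissible warm start. Finally, it would be interesting to treat inputs that enter nonlinearly without adding an integrator, and the variant in which the warm start acts as a prior. In both cases the monotonicity used in Lemma~\ref{lem:vol} is no longer available.

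\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Let $g:\R^m\to\R$ be $L$-Lipschitz and $\beta$-semiconcave, and put
\[
\mathsf m_0=\min_w\Big\{g(w)+\tfrac12|w|^2\Big\},\qquad \mathsf m_\lambda=-\lambda\log\int e^{-g/\lambda}\dd\gamma_1 .
\]
We claim that
\begin{equation}\label{eq:softhard}
-\lambda\Big(2+\frac m2\log\Gamma\Big)\le\mathsf m_\lambda-\mathsf m_0\le\frac{m\beta\lambda}2 .
\end{equation}
For the upper bound, let $w_*$ attain $\mathsf m_0$ and let $\nu=\cN(w_*,\lambda I)$. Jensen's inequality and semiconcavity give
\[
\mathsf m_\lambda\le\int g\dd\nu+\lambda\cH(\nu|\gamma_1)\le g(w_*)+\frac{m\beta\lambda}2+\frac12|w_*|^2 .
\]
For the lower bound, let $t=1/\Gamma\le\frac12$, and let $w_t$ minimize $g(w)+\frac{1-t}2|w|^2$. Since $g$ is $L$-Lipschitz, $|w_t|\le L/(1-t)\le2L$. Hence, for all $w$,
\[
g(w)+\tfrac12|w|^2\ge\mathsf m_0-\tfrac t2|w_t|^2+\tfrac t2|w|^2\ge\mathsf m_0-2\lambda+\tfrac t2|w|^2 .
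\]
Integration gives $e^{-\mathsf m_\lambda/\lambda}\le e^{2-\mathsf m_0/\lambda}\,t^{-m/2}$. This proves \eqref{eq:softhard}.

We apply \eqref{eq:softhard} to $g(w)=V_k(F(x)+Bw)$. The Bellman operator for $J_k$ and the soft Bellman operator \eqref{eq:bellman} are monotone and commute with the addition of constants. Since $V_0=J_0$, induction gives, for $k\le N$,
\[
-k\lambda\Big(2+\frac m2\log\Gamma\Big)\le V_k-J_k\le\frac{km\beta\lambda}2 .
\]
The first two assertions follow. Under \eqref{eq:clf} we have $V_1\le J_1+m\beta\lambda/2\le V_0+\varepsilon+m\beta\lambda/2$. Applying the soft Bellman operator $N-1$ times gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mc}]
Fix $x=x_n$ and $\mu=\mu_n$, and write $\mu^{(0)}$ and $\xi^{i,(0)}$ for the first blocks of $\mu$ and $\xi^i$. By \eqref{eq:Lbeta}, the function $S_N(x,\cdot)$ is $L$-Lipschitz in each of its $N$ blocks, and hence $L\sqrt N$-Lipschitz. Thus $\log\mathsf w_i$ is a Lipschitz function of the standard Gaussian vector $\xi^i/\sqrt\lambda$, with constant
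\[
b=\frac{L\sqrt N+R}{\sqrt\lambda}.
\]
Multiplying all weights by a constant, we may assume that $\E\log\mathsf w_i=0$. The Gaussian concentration inequality \cite[Theorem 5.5]{BLM} then gives
\[
\E\mathsf w_i^{\,t}\le e^{t^2b^2/2}\qquad\text{for all }t\in\R .
\]

Let $\Delta_i=\mu^{(0)}+\xi^{i,(0)}-\kappa_\lambda(x)$ and $Y_i=\mathsf w_i\Delta_i$. The weight $\mathsf w_i$ is proportional to the density of $\Pi_x$ with respect to $\cN(\mu,\lambda I)$, evaluated at $\mu+\xi^i$. Hence $\E Y_i=0$. Writing bars for averages over $i$, we have $e_n=\bar Y/\bar{\mathsf w}$.

By independence, $\E|\bar Y|^4\le3K^{-2}\E|Y_1|^4$. By convexity, $\E\bar{\mathsf w}^{-4}\le\E\mathsf w_1^{-4}\le e^{8b^2}$. Two applications of the Cauchy--Schwarz inequality give
\[
\E|e_n|^2\le\big(\E|\bar Y|^4\big)^{1/2}\big(\E\bar{\mathsf w}^{-4}\big)^{1/2}
\le\frac{\sqrt3}K\big(\E\mathsf w_1^8\big)^{1/4}\big(\E|\Delta_1|^8\big)^{1/4}e^{4b^2}.
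\]
Here $(\E\mathsf w_1^8)^{1/4}\le e^{8b^2}$. By Lemma~\ref{lem:cov} and Minkowski's inequality, $(\E|\Delta_1|^8)^{1/8}\le R+L+2\sqrt{m\lambda}$. The claim follows.
\end{proof}

\end{document}
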